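\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Subdirect irreducibility and internal states]{Subdirect irreducibility of MV-algebras with an internal state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Dvure\v{c}enskij, Kowalski and Montagna which characterizes the subdirectly irreducible MV-algebras with an internal state. Both directions follow from one condition on the powers of elements in the kernel and in the image of the state. We also give direct proofs of their subdiagonal representation, classification and generation theorems for state morphism MV-algebras.
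\end{abstract}

\maketitle

\section{Introduction}

Mundici's states \cite{Mu} carry finitely additive probability over from Boolean algebras to MV-algebras. A state takes its values in $[0,1]$, and so it is not an operation of the algebra. Flaminio and Montagna \cite{FM} replaced it by a unary operation $\tau$, an \emph{internal state}, and obtained the variety of SMV-algebras. The subvariety of SMMV-algebras, in which $\tau$ is an idempotent endomorphism, is due to Di Nola and Dvure\v{c}enskij \cite{DiDv}.

The problem of describing the subdirectly irreducible SMV-algebras was raised in \cite{FM} and solved by Dvure\v{c}enskij, Kowalski and Montagna \cite[Lemma 3.2, Theorem 3.4]{DKM}. Their solution, Theorem \ref{main} below, consists of three conditions on the kernel $K=\{a:\tau(a)=1\}$ and the image $T=\tau(A)$. The earlier proofs closest to ours are the following.

(1) In \cite{DKM}, the least nontrivial filter is carried from $(\mathbf A,\tau)$ to $K$ or to $T$, and back, with a separate minimality argument each time. For faithful $\tau$, the way back also uses the linear order of $T$.

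(2) Botur and Dvure\v{c}enskij \cite[Lemma 2.1, Theorem 2.3]{BD} adapt this proof to state BL-algebras, and Borzooei, Dvure\v{c}enskij and Zahiri \cite[Theorems 3.14, 3.15]{BDZ} prove an analogue for state BCK-algebras. Both papers contain a treatment of the faithful case without linearity, but they still extend and restrict filters or ideals case by case. For state residuated lattices, see also \cite{TKR}.

Our aim is to replace all these transfers by one criterion: $(\mathbf A,\tau)$ is subdirectly irreducible iff some $c<1$ lies above a power of every $x<1$ in $K\cup T$. After that, each part of the theorem is a single inequality. No filter has to be extended, restricted or proved minimal, and no structure theory of MV-algebras or hoops is needed.

The corresponding test for hoops without a state is folklore. The two observations which prove our criterion occur in \cite{DKM}, one in the proof that the disjunction property is necessary and the other in the non-faithful case of sufficiency. Our use of joins comes from the same two places. The simplification consists in combining these observations at the outset, which makes the remaining arguments about filters unnecessary.

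Section 2 collects the basic facts. Section 3 proves the characterization and shows that subdirectly irreducible SMMV-algebras are subdiagonal. Section 4 derives their classification, and Section 5 finds generators for varieties of SMMV-algebras. The theorems are those of \cite{DKM}, with a refinement from \cite{BD}; our contribution concerns the proofs.

\section{Preliminaries}

Our references are \cite{BS} for Universal Algebra, \cite{CDM} for MV-algebras and \cite{BF} for hoops. An algebra is \emph{subdirectly irreducible} if it has a least nontrivial congruence.

In an MV-algebra $\mathbf A=(A,\oplus,\neg,0)$ we write $1=\neg 0$, $x\odot y=\neg(\neg x\oplus\neg y)$, $x\to y=\neg x\oplus y$ and $x\ominus y=x\odot\neg y$. Powers $x^n$, $n\ge1$, refer to $\odot$. In the lattice order of $\mathbf A$, we have $x\le y$ iff $x\to y=1$ iff $y=x\oplus z$ for some $z$. The product $\odot$ is monotone and distributes over $\vee$. Hence $(x\vee y)^{2n}$ is a join of products, each having at least $n$ factors $x$ or at least $n$ factors $y$, and so
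\begin{equation}\label{join}
(x\vee y)^{2n}\le x^n\vee y^n.
\end{equation}

\begin{definition}
A \emph{subhoop} of $\mathbf A$ is a subalgebra $H$ of $(A,\odot,\to,1)$. A \emph{filter} of $H$ is a subset of $H$ which contains $1$, is closed under $\odot$ and is upward closed in $H$. It is \emph{trivial} if it equals $\{1\}$.
\end{definition}

Filters and subalgebras of $\mathbf A$ are subhoops. In a hoop, as in an MV-algebra, $\theta\mapsto 1/\theta$ is an isomorphism between the lattices of congruences and of filters. The congruence of a filter $F$ identifies $x$ and $y$ iff $x\to y,\ y\to x\in F$. The filter generated by $x$ is $\langle x\rangle=\{y: x^n\le y\text{ for some }n\}$.

\begin{definition}
An \emph{SMV-algebra} $(\mathbf A,\tau)$ consists of an MV-algebra and a unary operation subject to the identities
\begin{enumerate}
\item[(S1)] $\tau(1)=1$,
\item[(S2)] $\tau(x\oplus y)=\tau(x)\oplus\tau(y\ominus(x\odot y))$,
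\item[(S3)] $\tau(\neg x)=\neg\tau(x)$,
\item[(S4)] $\tau(\tau(x)\oplus\tau(y))=\tau(x)\oplus\tau(y)$.
\end{enumerate}
These hold whenever $\tau$ is an idempotent endomorphism of $\mathbf A$, in which case $(\mathbf A,\tau)$ is an \emph{SMMV-algebra}. A \emph{$\tau$-filter} is a filter of $\mathbf A$ closed under $\tau$. Throughout,
\[
K=\{a\in A:\tau(a)=1\},\qquad T=\tau(A).
\]
(In \cite{DKM}, $K$ is denoted by $F_\tau(A)$.)
\end{definition}

The next facts go back to \cite{FM} and are the starting point of the earlier proofs as well. We verify them to keep the paper self-contained.

\begin{lemma}\label{basic}
In an SMV-algebra, $\tau$ is monotone, $T$ is a subalgebra fixed pointwise by $\tau$, $K$ is a filter, and the congruences correspond to the $\tau$-filters.
\end{lemma}

\begin{proof}
By (S2), $\tau(x)\le\tau(x\oplus z)$, which is monotonicity. By (S1) and (S3), $\tau(0)=0$. Thus $T$ is a subalgebra by (S3) and (S4), and (S4) with $y=0$ shows that $\tau$ fixes its elements. Monotonicity and (S2) give $\tau(x\oplus y)\le\tau(x)\oplus\tau(y)$, whence, by (S3),
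\[
\tau(x)\odot\tau(y)\le\tau(x\odot y),\qquad \tau(x\to y)\le\tau(x)\to\tau(y).
\]
By the first inequality, the upward closed set $K$ is a filter. By the second, the congruence of a $\tau$-filter respects $\tau$. Conversely, if a congruence respects $\tau$, then its class of $1$ is closed under $\tau$ by (S1).
\end{proof}

\section{A characterization of subdirectly irreducible SMV-algebras}

In this section we reduce subdirect irreducibility to the existence of one element, and we deduce the main theorem.

\begin{definition}
An element $c\in A$ is a \emph{witness} for a set $X\subseteq A$ if $c<1$ and for every $x\in X\setminus\{1\}$ there is $n$ with $x^n\le c$.
\end{definition}

By the description of $\langle x\rangle$, a subhoop or a subalgebra of $\mathbf A$ is subdirectly irreducible iff it contains a witness for itself.

\begin{lemma}\label{witness}
An element $c<1$ of an SMV-algebra $(\mathbf A,\tau)$ lies in all nontrivial $\tau$-filters iff it is a witness for $K\cup T$. Hence $(\mathbf A,\tau)$ is subdirectly irreducible iff $K\cup T$ has a witness.
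\end{lemma}

\begin{proof}
For $x\in K\cup T$, the element $\tau(x^n)$ is $1$ or $x^n$. So $x^n\le y$ implies $x^n\le\tau(x^n)\le\tau(y)$, and $\langle x\rangle$ is a $\tau$-filter. On the other hand, a $\tau$-filter containing some $a<1$ contains an element $x<1$ of $K\cup T$, namely $a$ if $\tau(a)=1$, and $\tau(a)$ otherwise. The nontrivial $\tau$-filters therefore have the same intersection as the filters $\langle x\rangle$ with $x\in K\cup T$, $x<1$.
\end{proof}

\begin{theorem}[{\cite[Lemma 3.2, Theorem 3.4]{DKM}}]\label{main}
An SMV-algebra $(\mathbf A,\tau)$ is subdirectly irreducible iff it satisfies these three conditions:
\begin{enumerate}
\item[(1)] if $K=\{1\}$, then the MV-algebra $T$ is subdirectly irreducible;
\item[(2)] if $K\ne\{1\}$, then the hoop $K$ is subdirectly irreducible;
\item[(3)] {\rm (disjunction property)} $x\vee y<1$ for all $x<1$ in $K$ and $y<1$ in $T$.
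\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemma \ref{witness}. Let $c$ be a witness for $K\cup T$.

(1) If $K=\{1\}$, then $\tau(c)<1$. For $x\in T$, $x^n\le c$ gives $x^n=\tau(x^n)\le\tau(c)$. So $\tau(c)\in T$ is a witness for $T$.

(2) If $K$ contains some $x<1$, then $x^n\le c$ for some $n$. So the witness $c$ lies in $K$.

(3) Choose $n$ with $x^n,y^n\le c$. By \eqref{join}, $(x\vee y)^{2n}\le c<1$, so $x\vee y<1$.

Conversely, assume (1)--(3). If $K=\{1\}$, then (1) provides a witness for $T=K\cup T$. Otherwise, (2) provides a witness $c\in K$ for $K$. Given $y<1$ in $T$, we have $c\vee y\in K$, and $c\vee y<1$ by (3). Hence $y^n\le(c\vee y)^n\le c$ for some $n$, and $c$ is a witness for $K\cup T$.
\end{proof}

\begin{remark}
The two proofs above use neither the involution nor prelinearity. They apply without change to state BL-algebras, for which Lemma \ref{basic} also holds \cite{CDH}, and so they yield the characterization in \cite{BD} too.
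\end{remark}

\begin{corollary}\label{chains}
In a subdirectly irreducible SMV-algebra, both $K$ and $T$ are chains.
\end{corollary}

\begin{proof}
The proof of (3) applies to any $x,y<1$ in $K\cup T$. If $a,b$ lie in the same one of the subhoops $K$ and $T$, so do $a\to b$ and $b\to a$. Their join is $1$, and hence one of them is $1$.
\end{proof}

With $\tau$ the identity, this is the familiar fact that subdirectly irreducible MV-algebras are chains. We now turn to state morphisms.

\begin{definition}
Let $\mathbf B$ be a subalgebra of an MV-chain $\mathbf C$. The SMMV-algebra $\mathbf B\times\mathbf C$ with $\tau(x,y)=(x,x)$ is called \emph{diagonal}. The algebras which embed into a diagonal one are called \emph{subdiagonal}.
\end{definition}

Subdiagonality is obtained in \cite[Section 6]{DKM} from the generation theorem, J\'onsson's lemma and an analysis of quotients. The map $\Phi$ below is that of \cite[Theorems 3.6, 3.7]{BD}, where it is built from a congruence maximal among those meeting the kernel of $\tau$ trivially. We obtain it by the standard argument for cofree objects, which needs no cases and no preparatory lemmas on congruences.

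\begin{theorem}\label{subdiagonal}
A subdirectly irreducible SMMV-algebra $(\mathbf A,\tau)$ embeds into a diagonal algebra $\mathbf B\times\mathbf C$, with $\mathbf C$ subdirectly irreducible, in such a way that both projections are onto.
\end{theorem}

\begin{proof}
Let $c<1$ lie in all nontrivial $\tau$-filters. By Birkhoff's theorem, $\mathbf A$ is a subdirect product of subdirectly irreducible MV-algebras. So there is an MV-homomorphism $h$ onto such an algebra $\mathbf C$, necessarily a chain, with $h(c)\ne1$. Put $B=h(T)$ and
\[
\Phi(a)=(h(\tau(a)),h(a)).
\]
Both coordinates are surjective MV-homomorphisms, and $\Phi$ commutes with $\tau$ because $\tau$ is idempotent. The $\tau$-filter $\Phi^{-1}(1,1)$ omits $c$. It is therefore trivial, and $\Phi$ is injective.
\end{proof}

\section{The types of subdirectly irreducible SMMV-algebras}

The classification in \cite{DKM} relies on an earlier structure theorem, quoted there as Theorem 4.1 (see \cite{DiDv}). We replace that theorem by a comparison of the two coordinates in Theorem \ref{subdiagonal}. An MV-algebra is \emph{local} if it has a unique maximal proper filter.

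\begin{definition}
Following \cite{DKM}, we say that an SMMV-algebra $(\mathbf A,\tau)$ has:

\emph{Type $\mathcal I$}, if $\tau$ is the identity and $\mathbf A$ is subdirectly irreducible;

\emph{Type $\mathcal L$}, if it is subdiagonal, $\mathbf A$ is local, $K$ is a nontrivial subdirectly irreducible hoop, and the disjunction property holds;

\emph{Type $\mathcal D$}, if it is isomorphic to a diagonal algebra $\mathbf B\times\mathbf C$ with $\mathbf C$ subdirectly irreducible.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.3]{DKM}}]
The types $\mathcal I$, $\mathcal L$ and $\mathcal D$ partition the class of subdirectly irreducible SMMV-algebras.
\end{theorem}

\begin{proof}
Algebras of types $\mathcal I$ and $\mathcal L$ are subdirectly irreducible by Theorem \ref{main}. In type $\mathcal D$, the elements of $K\cup T$ have the form $(1,y)$ or $(y,y)$. So if $c$ is a witness for $C$, then $(1,c)$ is a witness for $K\cup T$, and Lemma \ref{witness} applies. The types are disjoint: $K=\{1\}$ only in type $\mathcal I$, and an algebra of type $\mathcal D$ is not local, since $(1,0)$ and $(0,1)$ generate proper filters but have product $0$.

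Now let $(\mathbf A,\tau)$ be subdirectly irreducible. If $K=\{1\}$, then $\tau$ is injective and idempotent, hence the identity, and we have type $\mathcal I$. Suppose $K\neq\{1\}$, and regard $\mathbf A$ as a subalgebra of $\mathbf B\times\mathbf C$ as in Theorem \ref{subdiagonal}. Call $x$ \emph{nilpotent} if $x^n=0$ for some $n$. In a chain, a non-nilpotent $x$ cannot satisfy $x\le\neg x$, and therefore $x\oplus x=1$.

(i) Suppose that some $a\in A$ has exactly one nilpotent coordinate. For large $n$, the element $a^n\oplus a^n$ is then $(1,0)$ or $(0,1)$, and by negation $A$ contains both. Since the projections are onto, taking meets with these two elements gives $B\times\{0\}\subseteq A$ and $\{0\}\times C\subseteq A$. Taking joins gives $A=B\times C$, and we have type $\mathcal D$.

(ii) Otherwise, an element of $A$ is nilpotent iff its second coordinate is. The non-nilpotent elements of the nontrivial chain $\mathbf C$ form a proper filter, because $x\odot y\ge(\min\{x,y\})^2$. Hence so do those of $\mathbf A$. This filter contains every proper filter, so $\mathbf A$ is local. By conditions (2) and (3) of Theorem \ref{main}, we have type $\mathcal L$.
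\end{proof}

\section{Generators of varieties of SMMV-algebras}

We finish with the generation theorem \cite[Lemma 5.3, Theorem 5.4]{DKM}, which answered a question from \cite{DiDv}. For an MV-algebra $\mathbf C$, let $D(\mathbf C)$ be $\mathbf C\times\mathbf C$ with $\tau(x,y)=(x,x)$. In place of the computations with class operators in \cite{DKM}, we double the variables. A similar translation is used for decidability in \cite[Theorem 5.5]{DKM}.

\begin{theorem}
If a class $\mathcal G$ generates a variety $\mathcal V$ of MV-algebras, then the algebras $D(\mathbf C)$, $\mathbf C\in\mathcal G$, generate the variety $\mathcal V_{SMMV}$ of all SMMV-algebras with MV-reduct in $\mathcal V$. In particular, $D([0,1]_{MV})$ generates the variety of all SMMV-algebras.
\end{theorem}

\begin{proof}
Each $D(\mathbf C)$ belongs to $\mathcal V_{SMMV}$, so it suffices to show that an identity valid in all of them is valid in $\mathcal V_{SMMV}$. As $\tau$ is an idempotent endomorphism, it can be pushed down to the variables, and the identity takes the form
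\[
s(\tau(x_1),\dots,\tau(x_n),x_1,\dots,x_n)=t(\tau(x_1),\dots,\tau(x_n),x_1,\dots,x_n),
\]
where $s$ and $t$ are MV-terms in $2n$ variables. Evaluate it in $D(\mathbf C)$ at $x_i=(u_i,v_i)$. The second coordinate reads $s(\bar u,\bar v)=t(\bar u,\bar v)$, for arbitrary $\bar u,\bar v\in C^n$. Thus $s=t$ holds in $\mathcal G$, hence in $\mathcal V$, and its displayed instance holds in $\mathcal V_{SMMV}$. The last claim follows from Chang's theorem that the standard algebra $[0,1]_{MV}$ generates the variety of MV-algebras \cite[Theorem 2.5.3]{CDM}.
\end{proof}

\end{document}
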